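\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Lax operator via the resolvent]
{The Lax operator of a quantum finite $W$-algebra via the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive Lie algebra $\mf g$, a nilpotent element $f$ and a faithful
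representation $V$, De Sole, Kac and Valeri defined a quasideterminant $L(z)$
and showed that its coefficients belong to the quantum finite $W$-algebra $W(\mf g,f)$.
We prove this theorem, in the same generality, by a short induction on the powers
of the matrix of generators of $\mf g$.
No filtration, Rees algebra or localization is needed.
The argument identifies $L(z)^{-1}$ with the image of a corner of the resolvent
of that matrix. From this we also recover the generalized Yangian identity
for $L(z)$ in the classical types.
\end{abstract}

\keywords{Quantum finite $W$-algebra, Lax operator, quasideterminant,
Whittaker vector, twisted Yangian.}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}

In \cite{DSKV18b}, extending their work \cite{DSKV18a} on $\mf{gl}_N$,
De Sole, Kac and Valeri attached the following quasideterminant
to a reductive Lie algebra $\mf g$, an $\mf{sl}_2$-triple $\{f,2x,e\}\subset\mf g$,
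and a faithful representation $\varphi:\mf g\to\End V$ with non-degenerate trace form:
\begin{equation}\label{eq:intro1}
\widetilde L(z)=\big(\Pi(z+\widetilde U)^{-1}\Psi\big)^{-1}\,,
\qquad
\widetilde U=F+\pi_{\leq\frac12}U+D\,.
\end{equation}
Here $U\in\mf g\otimes\End V$ is the matrix of generators of $\mf g$,
$\pi_{\leq\frac12}U$ is its part with entries of $\ad x$-degree at most $\frac12$,
$F=\varphi(f)$, and $D\in\End V$ is a correction term, the \emph{shift matrix}.
The map $\Psi$ is the inclusion of the highest $\varphi(x)$-eigenspace of $V$,
and $\Pi$ is the projection onto the lowest one.

The quantum finite $W$-algebra $W(\mf g,f)$ is a subspace of a cyclic module
$M=U(\mf g)\bar1$, and the Lax operator is $L(z)=\widetilde L(z)\bar1$.
The first main theorem of \cite{DSKV18b} (Theorem 4.9 there) says that
the coefficients of $L(z)$ belong to $W(\mf g,f)$.
The second (Theorem 6.14 there) says that $L(z)$ obeys a generalized Yangian identity
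when $V$ is the standard representation of a classical Lie algebra.
The present paper gives complete proofs of both
(Theorems \ref{thm:main1} and \ref{thm:main2}).

The original proofs compare \eqref{eq:intro1} with the inverse of
$$
T(z)=\Pi(z+U)^{-1}\Psi\,,
$$
a series whose coefficients are easily seen to commute with $\mf g_{\geq\frac12}$.
In general $T(z)$ has no inverse over $U(\mf g)((z^{-1}))$.
It is therefore inverted, after rescaling, over a localization of the completed Rees algebra
of the Kazhdan filtration. The two quasideterminants are then rewritten as Dirac
reductions, and compared by solving a linear system for certain commutators
\cite[Sec.~5]{DSKV18b}.

All of this can be avoided by making the comparison \emph{before} inverting.
Our Main Lemma \ref{lem:main} states that
\begin{equation}\label{eq:intro2}
\widetilde U^k\Psi\bar1=U^k\Psi\bar1
\qquad\text{for all }k\geq0\,.
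\end{equation}
It follows in a few lines from the fact that $U$ commutes with $a+\varphi(a)$, $a\in\mf g$,
and the same lines produce the shift matrix.
By \eqref{eq:intro2}, the coefficients of $\widetilde L(z)^{-1}$ lie in the preimage of
$W(\mf g,f)$ in $U(\mf g)$. This preimage is a subalgebra,
and $\widetilde L(z)$ is obtained from its inverse by a geometric series.
That proves the first theorem, together with the formula
\begin{equation}\label{eq:intro3}
L(z)^{-1}=\sum_{k\geq0}(-1)^kz^{-k-1}\,\Pi U^k\Psi\bar1\,.
\end{equation}
The second theorem is deduced from \eqref{eq:intro3}, again without any localization.

Let us indicate what is taken from earlier work.
The existence of $\widetilde L(z)$ and the invariance of $T(z)$ are in
\cite[Prop.~4.8, Sec.~5.7]{DSKV18b}.
The $R$-matrix computations of Section \ref{sec:5} are those of \cite[Sec.~6]{DSKV18b}
in condensed form. They go back to the theory of (twisted) Yangians,
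where corners of $(z+U)^{-1}$ are familiar from Olshanski's centralizer construction,
see \cite{Mol07}. We reprove all these facts.
Identity \eqref{eq:intro2} describes the action of the Casimir tensor on
Whittaker vectors of $M\otimes V$. Such actions were used in type $A$ by Brundan and
Kleshchev \cite{BK08}, and Whittaker vectors in tensor products are studied for general $\mf g$
by Goodwin \cite{Go11}.
Our contribution is identity \eqref{eq:intro2} and its use in place of the Main Lemma
of \cite{DSKV18b}.

The link between finite $W$-algebras and (twisted) Yangians predates the operator $L(z)$,
see \cite{RS99,BK06,Br09}. Among later papers,
De Sole, Fedele and Valeri \cite{DSFV20} express $L(z)$ for $\mf{gl}_N$ through
PBW generators of the $W$-algebra, and Brown \cite{Br24} constructs further invariants,
quoting the comparison made in \cite{DSKV18b}.
Derkachov and Getta \cite{DG26}, for rectangular nilpotent elements of $\mf{gl}_N$,
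also derive invariance and the Yangian relation on the corner block of $(z+U)^{-1}$,
and then take its inverse in a localization.

We work over an arbitrary field $\mb F$ of characteristic zero.

\section{Background on finite \texorpdfstring{$W$}{W}-algebras}\label{sec:2}

Fix a reductive Lie algebra $\mf g$, a non-degenerate symmetric invariant bilinear form
$(\cdot\,|\,\cdot)$ on it, and an $\mf{sl}_2$-triple $\{f,2x,e\}$.
Write $\mf g=\bigoplus_{k\in\frac12\mb Z}\mf g_k$ for the grading by eigenvalues of $\ad x$.
As $f\in\mf g_{-1}$, the functional $(f|\,\cdot\,)$ vanishes on $\mf g_k$ for $k\neq1$.
Let $J$ be the left ideal of $U(\mf g)$ generated by the elements $m-(f|m)$, $m\in\mf g_{\geq1}$.
Put $M=U(\mf g)/J$, $\bar1=1+J$, and
$$
\widetilde W=\big\{y\in U(\mf g)\,\big|\,[a,y]\in J\text{ for all }a\in\mf g_{\geq\frac12}\big\}\,.
$$
The following standard lemma is all that we need about $W$-algebras.

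\begin{lemma}\label{lem:W}
$\widetilde W$ is a unital subalgebra of $U(\mf g)$, containing $J$ as a two-sided ideal.
\end{lemma}
\begin{proof}
We have $[\mf g_{\geq\frac12},\mf g_{\geq1}]\subset\mf g_{\geq\frac32}\subset J$,
so $J\subset\widetilde W$ by the Leibniz rule.
If $y\in\widetilde W$ and $m\in\mf g_{\geq1}$, then
$(m-(f|m))y=[m,y]+y(m-(f|m))\in J$. Thus $J\widetilde W\subset J$.
Consequently $[a,yy']=[a,y]y'+y[a,y']\in J$
for $y,y'\in\widetilde W$ and $a\in\mf g_{\geq\frac12}$.
\end{proof}

\begin{definition}
The \emph{quantum finite $W$-algebra} is
$W(\mf g,f)=\widetilde W/J=M^{\ad\mf g_{\geq\frac12}}$.
\end{definition}

In particular, we have an algebra homomorphism
\begin{equation}\label{eq:hom}
\widetilde W\to W(\mf g,f)\,,\qquad y\mapsto y\bar1\,.
\end{equation}

\section{The Lax operator \texorpdfstring{$L(z)$}{L(z)}}\label{sec:3}

\subsection{Notation}

Let $\varphi:\mf g\to\End V$ be a faithful representation of finite dimension $N$
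whose trace form $(a|b)=\tr_V(\varphi(a)\varphi(b))$ is non-degenerate.
From now on this is the form used in Section \ref{sec:2}.
Choose a basis $\{u_i\}$ of $\mf g$ with $u_i\in\mf g_{\delta(i)}$,
and let $u^i\in\mf g_{-\delta(i)}$ form the dual basis. Put
$$
U_i=\varphi(u_i)\,,\quad U^i=\varphi(u^i)\,,\quad F=\varphi(f)\,,\quad
U=\sum_iu_iU^i\in U(\mf g)\otimes\End V\,.
$$
We omit identity operators, and the tensor sign between $U(\mf g)$ and spaces of linear maps.
For example, $a+\varphi(a)$ stands for $a\otimes1+1\otimes\varphi(a)$.
The superscripts $i,j$ on $U$ are always indices, while $U^k$ is the $k$-th power of $U$.
The \emph{coefficients} of a matrix Laurent series are the coefficients of its entries.

Let $V[k]$ be the $\varphi(x)$-eigenspace of eigenvalue (or \emph{weight}) $k$,
and let $\frac d2$ be the highest weight, so that $d\in\mb Z_{\geq0}$. Denote by
$$
\Psi:V[\tfrac d2]\hookrightarrow V\,,\qquad \Pi:V\twoheadrightarrow V[-\tfrac d2]
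$$
the inclusion and the projection along the other eigenspaces.
Since $\mf g_{\geq\frac12}$ raises weights,
\begin{equation}\label{eq:kill}
\varphi(a)\Psi=0\quad\text{and}\quad\Pi\varphi(a)=0
\qquad\text{for }a\in\mf g_{\geq\frac12}\,.
\end{equation}

\subsection{The shift matrix and the definition of \texorpdfstring{$L(z)$}{L(z)}}

Following \cite{DSKV18b}, set
$$
D=-\sum_{\delta(i)\geq1}U^iU_i\,,\qquad
\widetilde U=F+\sum_{\delta(i)\leq\frac12}u_iU^i+D\,.
$$
Consider the two series
\begin{equation}\label{eq:T}
\begin{split}
T(z)&=\Pi(z+U)^{-1}\Psi=\sum_{k\geq0}(-1)^kz^{-k-1}\,\Pi U^k\Psi\,,\\
\widetilde T(z)&=\Pi(z+\widetilde U)^{-1}\Psi=\sum_{k\geq0}(-1)^kz^{-k-1}\,\Pi\widetilde U^k\Psi\,,
\end{split}
\end{equation}
in $U(\mf g)((z^{-1}))\otimes\Hom(V[\frac d2],V[-\frac d2])$.
The \emph{Lax operator} is
\begin{equation}\label{eq:L}
L(z)=\widetilde L(z)\bar1\,,\qquad\text{where}\quad\widetilde L(z)=\widetilde T(z)^{-1}\,.
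\end{equation}

\subsection{Existence of \texorpdfstring{$\widetilde L(z)$}{the quasideterminant}}

\begin{proposition}\label{prop:exist}
The series $\widetilde T(z)$ has a two-sided inverse
$\widetilde L(z)\in U(\mf g)((z^{-1}))\otimes\Hom(V[-\frac d2],V[\frac d2])$.
Every unital subalgebra of $U(\mf g)$ containing the coefficients of $\widetilde T(z)$
also contains those of $\widetilde L(z)$.
\end{proposition}
\begin{proof}
The summand $F$ of $\widetilde U$ lowers weights by $1$, and the others
lower them by at most $\frac12$.
Hence $\Pi\widetilde U^k\Psi=0$ for $k<d$, and $\Pi\widetilde U^d\Psi=\Pi F^d\Psi$.
By $\mf{sl}_2$-theory, $S=(-1)^d\Pi F^d\Psi$ is an isomorphism of vector spaces over $\mb F$.
We can thus write $\widetilde T(z)=z^{-d-1}S(1-Y(z))$,
where $Y(z)$ involves only negative powers of $z$.
Then $\widetilde L(z)=z^{d+1}\sum_{n\geq0}Y(z)^nS^{-1}$, which gives both claims.
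\end{proof}

\subsection{The first Main Theorem}

\begin{theorem}\label{thm:main1}
We have
$$
L(z)\in W(\mf g,f)((z^{-1}))\otimes\Hom\big(V[-\tfrac d2],V[\tfrac d2]\big)\,.
$$
Moreover, $T(z)$ has coefficients in $\widetilde W$, and $T(z)\bar1$ is the
two-sided inverse of $L(z)$ over $W(\mf g,f)((z^{-1}))$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:4}

\subsection{The Main Lemma}

\begin{lemma}\label{lem:main}
For every $k\geq0$:
\begin{enumerate}[(a)]
\item the entries of $\Pi U^k\Psi$ commute with $\mf g_{\geq\frac12}$;
\item $\widetilde U^k\Psi\bar1=U^k\Psi\bar1$ in the left $U(\mf g)\otimes\End V$-module
$M\otimes\Hom(V[\frac d2],V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in\mf g$, invariance of the form gives
\begin{equation}\label{eq:casimir}
[a,U]=\sum_{i,j}([a,u_i]|u^j)\,u_jU^i=\sum_ju_j\,\varphi([u^j,a])=[U,\varphi(a)]\,.
\end{equation}
So $a+\varphi(a)$ commutes with $U$, and hence with $U^k$.
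By the first equation in \eqref{eq:kill},
\begin{equation}\label{eq:key}
(a+\varphi(a))\,U^k\Psi=U^k\Psi\,a\qquad\text{for }a\in\mf g_{\geq\frac12}\,.
\end{equation}
Multiplying by $\Pi$ on the left and using the second equation in \eqref{eq:kill}, we get (a).

Now take $a=u_i$ with $\delta(i)\geq1$, and apply \eqref{eq:key} to $\bar1$.
Since $u_i\bar1=(f|u_i)\bar1$,
$$
u_i\,U^k\Psi\bar1=\big((f|u_i)-U_i\big)\,U^k\Psi\bar1\,.
$$
Multiply by $U^i$ on the left and sum over these $i$.
As $\sum_{\delta(i)\geq1}(f|u_i)U^i=F$, the result is
$$
\Big(\sum_{\delta(i)\geq1}u_iU^i\Big)\,U^k\Psi\bar1=(F+D)\,U^k\Psi\bar1\,.
$$
Adding $\big(\sum_{\delta(i)\leq\frac12}u_iU^i\big)U^k\Psi\bar1$ to both sides yields
$U^{k+1}\Psi\bar1=\widetilde U\,U^k\Psi\bar1$. Claim (b) follows by induction on $k$.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{lem:main}(a), the coefficients of $T(z)$ lie in $\widetilde W$.
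By Lemma \ref{lem:main}(b), those of $\widetilde T(z)-T(z)$ lie in $J\subset\widetilde W$.
Hence $\widetilde T(z)$ has coefficients in the subalgebra $\widetilde W$,
and by Proposition \ref{prop:exist} so does $\widetilde L(z)$.
The homomorphism \eqref{eq:hom} sends the mutually inverse series
$\widetilde L(z)$ and $\widetilde T(z)$ to $L(z)$ and $\widetilde T(z)\bar1=T(z)\bar1$.
These are therefore mutually inverse series with coefficients in $W(\mf g,f)$.
\qed

\begin{remark}
Call $\xi\in M\otimes V$ a Whittaker vector if $(m+\varphi(m))\xi=(f|m)\xi$
for all $m\in\mf g_{\geq1}$.
The proof of Lemma \ref{lem:main} shows that $U$ preserves the space of Whittaker vectors,
and that $U=\widetilde U$ on it.
The term $F$ comes from the character $(f|m)$ in this condition,
and the shift matrix $D$ comes from the term $\varphi(m)$.
\end{remark}

\section{Classical Lie algebras and the generalized Yangian identity}\label{sec:5}

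In this section $\mf g$ is $\mf{gl}_N$, $\mf{sl}_N$, $\mf{so}_N$ or $\mf{sp}_N$, and $V=\mb F^N$.
In the last two cases $V$ carries a non-degenerate invariant form with
$\langle v|v'\rangle=\epsilon\langle v'|v\rangle$,
where $\epsilon=1$ for $\mf{so}_N$ and $\epsilon=-1$ for $\mf{sp}_N$.
For $\mf{gl}_N$ and $\mf{sl}_N$ the parameter $\beta$ below is $0$,
and everything concerning pairings and $\Omega^\dagger$ is to be omitted.

\subsection{Linear algebra}\label{sec:5.1}

We write $\Omega$ for the flip on the tensor square of any vector space.
A subscript $1$ or $2$ on a linear map shows the tensor factor on which it acts.
(In this section $U_1,U_2$ have this meaning.)

Let $H,H'$ be $n$-dimensional spaces with a non-degenerate pairing
$\langle\cdot\,|\,\cdot\rangle:H\times H'\to\mb F$, and take bases with
$\langle v^k|v_l\rangle=\delta_{kl}$.
Define $\Omega^\dagger$ on $H\otimes H'$ and on $H'\otimes H$ by
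\begin{equation}\label{eq:dagger}
\Omega^\dagger(v\otimes v')=\langle v|v'\rangle\sum_kv^k\otimes v_k\,,\qquad
\Omega^\dagger(v'\otimes v)=\langle v|v'\rangle\sum_kv_k\otimes v^k\,,
\end{equation}
for $v\in H$, $v'\in H'$. This definition does not depend on the bases,
treats $H$ and $H'$ symmetrically, and gives $(\Omega^\dagger)^2=n\,\Omega^\dagger$.

For $H=H'=V$ we have $\sum_kv_k\otimes v^k=\epsilon\sum_kv^k\otimes v_k$,
so the two formulas \eqref{eq:dagger} agree.
Since this tensor and the form are $\epsilon$-symmetric and $\mf g$-invariant,
\begin{equation}\label{eq:rules}
\Omega\Omega^\dagger=\Omega^\dagger\Omega=\epsilon\Omega^\dagger\,,\qquad
U_1\Omega^\dagger=-U_2\Omega^\dagger\,,\qquad
\Omega^\dagger U_1=-\Omega^\dagger U_2\,.
\end{equation}

The tensor $C=\sum_i\varphi(u^i)\otimes\varphi(u_i)$ is obtained from
$\Omega=\sum_{k,l}E_{kl}\otimes E_{lk}$ by applying to the first factor
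the projection $\End V\to\varphi(\mf g)$ which is orthogonal for the trace form.
This projection sends $B$ to $B$ for $\mf{gl}_N$, to $B-\frac1N\tr B$ for $\mf{sl}_N$,
and to $\frac12(B-B^\dagger)$ for $\mf{so}_N$ and $\mf{sp}_N$, where $B^\dagger$ is the adjoint of $B$.
From $E_{kl}v=\langle v^l|v\rangle v_k$ and $E_{kl}^\dagger v=\langle v|v_k\rangle v^l$
we get $\sum_{k,l}E_{kl}^\dagger\otimes E_{lk}=\Omega^\dagger$.
So, in the three cases respectively,
\begin{equation}\label{eq:C}
C=\Omega\,,\qquad C=\Omega-\tfrac1N\,,\qquad C=\tfrac12(\Omega-\Omega^\dagger)\,.
\end{equation}

Finally, $V[k]$ is orthogonal to $V[l]$ unless $k+l=0$.
Hence the form restricts to a non-degenerate pairing
$V[-\frac d2]\times V[\frac d2]\to\mb F$, which we use to define $\Omega^\dagger$
for these two spaces. Then
\begin{equation}\label{eq:slide}
\Pi_1\Omega^\dagger\Psi_2=\Psi_2\Omega^\dagger\Pi_1\ \text{ on }V\otimes V[\tfrac d2]\,,\qquad
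\Pi_2\Omega^\dagger\Psi_1=\Psi_1\Omega^\dagger\Pi_2\ \text{ on }V[\tfrac d2]\otimes V\,.
\end{equation}
Indeed, if $\{v_k\}$ is a basis of $V$ consisting of weight vectors, then both sides of the first equation send
$v\otimes v'$ to $\langle v|v'\rangle\sum_{v_k\in V[d/2]}v^k\otimes v_k$.
The second equation is the first with the factors exchanged.

\subsection{The identity for the matrix \texorpdfstring{$z+U$}{z+U}}

\begin{definition}[{\cite{DSKV18b}}]
Let $\mc A$ be a unital associative algebra and $\alpha,\beta,\gamma\in\mb F$. Put
$$
R=z-w+\alpha\Omega\,,\qquad K=z+w+\gamma-\beta\Omega^\dagger\,.
$$
A series $A(z)\in\mc A((z^{-1}))\otimes\Hom(H,H')$ satisfies the
\emph{$(\alpha,\beta,\gamma)$-Yangian identity} if
\begin{equation}\label{eq:yang}
R\,A_1(z)\,K\,A_2(w)=A_2(w)\,K\,A_1(z)\,R
\end{equation}
in $\mc A[[z^{-1},w^{-1}]][z,w]\otimes\Hom(H\otimes H,H'\otimes H')$.
\end{definition}

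\begin{proposition}\label{prop:A}
The matrix $A(z)=z+U$ satisfies \eqref{eq:yang} with
$(\alpha,\beta,\gamma)=(1,0,0)$ for $\mf{gl}_N$ and $\mf{sl}_N$, and with
$(\alpha,\beta,\gamma)=(\frac12,\frac12,\frac\epsilon2)$ for $\mf{so}_N$ and $\mf{sp}_N$.
\end{proposition}
\begin{proof}
Equation \eqref{eq:casimir} gives $[U_1,U_2]=[U_2,C]$.
Write $A_1=A_1(z)$ and $A_2=A_2(w)$. By \eqref{eq:C} and \eqref{eq:rules},
\begin{align*}
A_1A_2-A_2A_1&=\alpha[U_2,\Omega]-\beta[U_2,\Omega^\dagger]\,,\\
\Omega A_1A_2-A_2A_1\Omega&=(z-w)(U_1-U_2)\Omega=-(z-w)[U_2,\Omega]\,,\\
A_1\Omega^\dagger A_2-A_2\Omega^\dagger A_1
&=(z-U_2)\Omega^\dagger(w+U_2)-(w+U_2)\Omega^\dagger(z-U_2)\\
&=-(z+w)[U_2,\Omega^\dagger]\,,\\
\Omega A_1\Omega^\dagger A_2-A_2\Omega^\dagger A_1\Omega
&=\epsilon(z+U_2)\Omega^\dagger(w+U_2)-\epsilon(w+U_2)\Omega^\dagger(z+U_2)\\
&=-\epsilon(z-w)[U_2,\Omega^\dagger]\,.
\end{align*}
The difference of the two sides of \eqref{eq:yang} is the sum of these four expressions,
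multiplied respectively by $(z-w)(z+w+\gamma)$, $\alpha(z+w+\gamma)$, $-\beta(z-w)$
and $-\alpha\beta$. It equals
$\beta(\epsilon\alpha-\gamma)(z-w)[U_2,\Omega^\dagger]$, which is zero.
\end{proof}

\subsection{Inverses and corners}

\begin{proposition}\label{prop:ops}
Suppose that $A(z)\in\mc A((z^{-1}))\otimes\Hom(H,H')$ satisfies the
$(\alpha,\beta,\gamma)$-Yangian identity, and let $n=\dim H=\dim H'$.
\begin{enumerate}[(a)]
\item If $A(z)$ has a two-sided inverse $B(z)$ over $\mc A((z^{-1}))$, then $B(z)$ satisfies the
$(-\alpha,-\beta,\gamma-\beta n)$-Yangian identity.
\item If $H=H'=V$, then $\Pi A(z)\Psi$ satisfies the $(\alpha,\beta,\gamma)$-Yangian identity.
\end{enumerate}
\end{proposition}
\begin{proof}
We again omit the arguments $z$ and $w$.
Let $\bar R=z-w-\alpha\Omega$ and $\bar K=z+w+\gamma-\beta n+\beta\Omega^\dagger$.
Since $\Omega^2=1$ and $(\Omega^\dagger)^2=n\,\Omega^\dagger$,
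$$
R\bar R=\bar RR=(z-w)^2-\alpha^2\,,\qquad
K\bar K=\bar KK=(z+w+\gamma)(z+w+\gamma-\beta n)\,.
$$
Let $p$ be the product of these two polynomials, and let $Z$ be the common value of the two sides
of \eqref{eq:yang}. Put $Y=B_2\bar KB_1\bar R$ and $Y'=\bar RB_1\bar KB_2$.
The left side of \eqref{eq:yang} gives $YZ=p$, and the right side gives $ZY'=p$.
Thus $pY=YZY'=pY'$. As $p$ is monic in $z$, it can be cancelled, and $Y=Y'$ is claim (a).

For (b), multiply \eqref{eq:yang} by $\Pi\otimes\Pi$ on the left and by $\Psi\otimes\Psi$
on the right. These maps intertwine the flips, so by \eqref{eq:slide} the two sides become
\begin{align*}
R\,(\Pi A)_1\,(\Pi_2K\Psi_1)\,(A\Psi)_2&=R\,(\Pi A\Psi)_1\,K\,(\Pi A\Psi)_2\,,\\
(\Pi A)_2\,(\Pi_1K\Psi_2)\,(A\Psi)_1\,R&=(\Pi A\Psi)_2\,K\,(\Pi A\Psi)_1\,R\,.\qedhere
\end{align*}
\end{proof}

\subsection{The second Main Theorem}

\begin{theorem}\label{thm:main2}
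Let $r=\dim V[\frac d2]$. The operator $L(z)$ satisfies, over $W(\mf g,f)$,
the $(1,0,0)$-Yangian identity if $\mf g=\mf{gl}_N$ or $\mf{sl}_N$, and the
$\big(\frac12,\frac12,\frac{\epsilon-N+r}2\big)$-Yangian identity if
$\mf g=\mf{so}_N$ or $\mf{sp}_N$.
\end{theorem}
\begin{proof}
Let $(\alpha,\beta,\gamma)$ be as in Proposition \ref{prop:A}.
By Proposition \ref{prop:ops}(a) and (b), $T(z)=\Pi(z+U)^{-1}\Psi$ satisfies the
$(-\alpha,-\beta,\gamma-\beta N)$-Yangian identity.
By Theorem \ref{thm:main1}, its coefficients lie in $\widetilde W$,
and the homomorphism \eqref{eq:hom} maps it to $L(z)^{-1}$.
So $L(z)^{-1}$ satisfies the same identity over $W(\mf g,f)$.
Proposition \ref{prop:ops}(a), now with $\mc A=W(\mf g,f)$ and $n=r$, shows that $L(z)$ satisfies the
$(\alpha,\beta,\gamma-\beta N+\beta r)$-Yangian identity.
\end{proof}

\section{An example: the principal nilpotent element of \texorpdfstring{$\mf{gl}_2$}{gl2}}\label{sec:6}

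The smallest case already shows why it pays to invert last.
Let $\mf g=\mf{gl}_2$, $V=\mb F^2$, $f=e_{21}$ and $x=\frac12(e_{11}-e_{22})$.
Then $e_{12}\bar1=\bar1$, $D=-E_{22}$, and
$$
U=\begin{pmatrix}e_{11}&e_{21}\\ e_{12}&e_{22}\end{pmatrix}\,,\qquad
\widetilde U=\begin{pmatrix}e_{11}&e_{21}\\ 1&e_{22}-1\end{pmatrix}\,.
$$
The corner $\Pi(\,\cdot\,)\Psi$ is the $(2,1)$-entry. For instance,
$$
\Pi U^2\Psi=(e_{11}+e_{22}-1)e_{12}\,,\qquad
\Pi\widetilde U^2\Psi=e_{11}+e_{22}-1\,,
$$
in agreement with Lemma \ref{lem:main}.
Let $c(z)=(z+e_{11})(z+e_{22}-1)-e_{21}e_{12}$ be the Capelli determinant.
The matrix $z+U$ sends the column $(z+e_{22}-1,\,-e_{12})^t$ to $(c(z),0)^t$.
This, and the same computation for $z+\widetilde U$ with $e_{12}$ replaced by $1$, give
$$
T(z)=-e_{12}\,c(z)^{-1}\,,\qquad
\widetilde L(z)=e_{21}-(z+e_{11})(z+e_{22}-1)\,.
$$
To invert $T(z)$ itself one would have to adjoin an inverse of $e_{12}$.
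After applying \eqref{eq:hom} this factor becomes $1$, and
$(T(z)\bar1)^{-1}=-c(z)\bar1=L(z)$.

\end{document}
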